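\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DD}{\bar{D}}

\title{Optimal Tracking of Distributed Linear Statistics in Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine the deterministic communication complexity of tracking an
  arbitrary linear statistic over distributed streams.  Each item carries a
  vector in $\Z^d$, the items arrive at $k$ sites, and after $n$ arrivals a
  coordinator must know the sum of their vectors within $\eps n$ in a
  prescribed norm.  Heavy hitters, quantiles, range counts and covariance
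  matrices are special cases.  Let $B$ be the unit ball, let
  $\Delta\subseteq B$ be the symmetric convex hull of the item vectors, and
  let $\chi$ be the infimum of $\log(\vol(K+\Delta)/\vol(K))$ over
  $K\subseteq B$.  We give an algorithm that uses
  $O(\chi\cdot k/\eps\cdot\log n)$ bits, and we prove a matching lower bound
  for $\eps$ up to a constant times $\chi/d$.  For a fixed additive error
  $\delta$ and long streams, the optimal cost is $\Theta(\chi\cdot k/\delta)$
  bits per item.  The hidden constants do not depend on the dimension, the
  norm or the item vectors.  The algorithm is one-way, whereas the lower bound
  allows arbitrary interaction.  Both come from a single partition theorem for
  sumsets.
\end{abstract}

\section{Introduction}

In the distributed streaming model, data arrives at several sites and a
coordinator has to know some function of it, approximately, at every moment.
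The resource to be saved is communication.  Yi and Zhang~\cite{YZ} showed that
the heavy hitters, or any one quantile, can be tracked deterministically with
$O(k/\eps\cdot\log n)$ words, and that this is optimal.  Tight or nearly tight
bounds have since been found for a number of other functions.

These bounds were obtained one function at a time, each with its own protocol
and its own hard input.  They do not tell us what makes one statistic more
expensive to track than another, or how to design the best protocol for a new
one.  Cormode's survey~\cite{Cor} asks for a more general theory of the model.
This paper gives such a theory for deterministic tracking of linear
statistics.  It turns out that the rate $k/\eps\cdot\log n$ is common to all
of them, and that the statistic enters through a single isoperimetric
quantity.

\paragraph{The distributed streaming model.}
There are $k$ {\em sites} $S_1,\dots,S_k$ and a {\em coordinator} $C$.  Items
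from a universe $U=\{1,\dots,u\}$ arrive one at a time, each at one site.  On
an arrival, the site may send a message to $C$, which opens a conversation.
In a conversation, $C$ repeatedly chooses a site, sends it a message, and
either gets a reply or does not, until $C$ decides to stop.  The conversation
ends before the next arrival.  All parties are deterministic, have no clock,
and may compute without restriction.  An algorithm is {\em one-way} if $C$
never sends anything.

Messages are nonempty bit strings.  The {\em cost} of an algorithm is their
total length, in the worst case over inputs of at most $n$ items.  We count
bits, since counting words would hide the dependence on the statistic that we
want to determine.  Logarithms are to base 2.

\paragraph{Linear statistics.}
A {\em linear statistic} consists of a vector $v_a\in\Z^d$ for each $a\in U$
and a norm $\|\cdot\|$ on $\R^d$, scaled so that $\max_a\|v_a\|=1$.  Let $A$
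be the multiset of items received so far.  The coordinator must always hold a
vector $\hat z$ with
\[
\Big\|\hat z-\sum_{a\in A}v_a\Big\|\le \eps|A| \quad
\mbox{({\em relative error} $\eps$)},\qquad\mbox{or}\qquad
\Big\|\hat z-\sum_{a\in A}v_a\Big\|\le \delta \quad
\mbox{({\em additive error} $\delta$)}.
\]
In the maximum norm, the standard basis vectors give all item frequencies, and
hence the heavy hitters.  The indicator vectors of the sets
$\{a,\dots,u\}$ give all ranks, and hence all quantiles.  The columns of an
incidence matrix give the range counts of any set system.  Rank-one matrices
with the spectral norm give the covariance matrix of a stream of rows.

Let $B$ be the unit ball of the norm, and let $\Delta$ be the convex hull of
the vectors $\pm v_a$.  Writing $X+Y=\{x+y: x\in X,\,y\in Y\}$, we define the
{\em expansion} of the statistic as
\begin{equation}
\label{eq:chi}
\chi=\inf_{K\subseteq B}\ \log\frac{\vol(K+\Delta)}{\vol(K)},
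\end{equation}
where $K$ ranges over compact sets of positive volume.  This is a finite-step
version of the anisotropic Cheeger constant of $B$.  One should think of $K$
as the coordinator's uncertainty about a site, and of $K+\Delta$ as that
uncertainty a little later.

We always have $1\le\chi\le d$.  The upper bound follows from $K=B$.  For the
lower bound, take $v_a$ of norm 1.  A line parallel to $v_a$ that meets $K$
does so in measure at most 2, in units of $v_a$, and adding $[-v_a,v_a]$
increases this measure by at least 2.

\paragraph{Previous works.}
The number of items can be tracked with $O(k/\eps\cdot\log n)$
messages~\cite{KCR}.  Cormode et al.~\cite{CGMR} tracked all quantiles with
$O(k/\eps^2\cdot\log n)$ words.  Yi and Zhang~\cite{YZ}, besides the results
quoted above, reduced this to $O(k/\eps\cdot\log^2\frac1\eps\cdot\log n)$
words by spreading the error over the levels of a binary tree.  Ghashami,
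Phillips and Li~\cite{GPL} tracked a covariance matrix by sending
$O(k/\eps\cdot\log n)$ rows.  With randomization, the factor $k$ can be
lowered to $\sqrt k$ for counts, frequencies and ranks~\cite{HYZ}.  The
frequency moments, which are not linear, have been settled up to
polylogarithmic factors in a long line of work~\cite{CMY,WZ,HXZW,WXZ}.  The
closest result for general set systems is due to Huang and Yi~\cite{HY}.  They
relate the cost of computing an $\eps$-approximation once, without tracking,
to discrepancy.

The case of one site is related to estimation and control over a digital
channel with bounded disturbances.  There, lower bounds are proved by
following the volume of the uncertainty set~\cite{NFZE,TRZ}.  The bound of
Tomar, Rungger and Zamani~\cite{TRZ} depends on the sets only through their
volumes.  For a cube and a cross-polytope it is a constant, whereas $\chi$ is
of order $\log d$.  Cheeger sets have also appeared recently in discrepancy
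theory~\cite{GFL}.  We know of no earlier upper bound, in any of these
settings, that matches volume growth for all norms with dimension-free
constants.

\paragraph{Our results.}
Every linear statistic can be tracked with relative error $\eps$ by a one-way
algorithm of cost $O(\chi\cdot k/\eps\cdot\log n)$
(Section~\ref{sec:upper}).  Every deterministic algorithm has cost
$\Omega(\chi\cdot k/\eps\cdot\log n)$ when $\eps\le c\chi/d$ and $n$ is large
(Section~\ref{sec:lower}).  With additive error $\delta\ge 89kd^2$, the
optimal cost per item on long streams is $\Theta(\chi\cdot k/\delta)$.  The
constant $c$ and all hidden constants are absolute.  In these ranges, then,
interaction saves at most a constant factor for any linear statistic, and $k$
sites cost $k$ times as much as one.  With additive error, deletions also cost
only a constant factor, since they do not change $\Delta$.

Section~\ref{sec:apps} estimates $\chi$.  For every set system it equals the
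factorization norm $\gamma_2$, and hence the hereditary discrepancy, up to
logarithmic factors.  We also determine it up to constants for frequencies,
ranks and covariance matrices.  Our results concern communication only: the
algorithm is not computationally efficient.  The condition on $\eps$ in the
lower bound cannot be dropped in general, as we show by an example.

The main difficulty is the accumulation of errors.  A packing argument shows
that $m$ items can be described within error $O(m)$ using $O(\chi)$ bits, but
the errors of successive descriptions add up.  Correcting them with a binary
tree over time loses the square of the height of the tree, for the same reason
as in~\cite{YZ}.  We instead construct a potential on uncertainty sets
(Section~\ref{sec:partition}).  Its logarithm grows by $O(\chi)$ per batch of
items, and any set that is too wide can be cut by a hyperplane with the drop
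in potential paying for the message.  The same potential shows that, among $k$
sites sharing an error budget, one must have a rapidly expanding uncertainty
set.

Our potential is a penalized form of Pl\"unnecke's magnification
ratio~\cite{Plu}, and Lemma~\ref{lem:absorb} is Petridis's lemma~\cite{Pet} in
the form of a Hall condition.  Minimizing a penalized functional and then
testing the minimizer against its own sumsets is a familiar method in additive
combinatorics; see for example~\cite{GGMT}.  Lemma~\ref{lem:site} is an
approximate discrete analogue of the Brunn--Minkowski inequality for Cheeger
constants of convex bodies (cf.~\cite{CCS}), but we do not use that
inequality.

\section{Partitioning the Uncertainty}
\label{sec:partition}

All sets in this section are finite subsets of $\Z^d$, and no norm is
involved.  For a linear functional $\xi$ on $\R^d$, the {\em width} of a
nonempty set $X$ is $w_X(\xi)=\max_{x\in X}\xi(x)-\min_{x\in X}\xi(x)$.

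\subsection{The potential}

We say that a nonempty set $K$ {\em absorbs $D$ at rate $r$} if
\[
|(F-D)\cap K|\ge |F|/r\qquad\mbox{for every }F\subseteq K+D.
\]
Taking $F=K+D$ shows that in this case $|K+D|\le r|K|$.

\begin{lemma}
\label{lem:absorb}
\begin{enumerate}
\item[(a)] If $K$ absorbs $D$ at rate $r$, then so does $K+X$ for every
  nonempty $X$.
\item[(b)] If $K$ absorbs $D$ at rate $r$ and $D'$ at rate $r'$, then it
  absorbs $D+D'$ at rate $rr'$.
\item[(c)] Let $b\ge1$.  If $K$ minimizes $|K'+D|/|K'|^b$ among its nonempty
  subsets $K'$, then $K$ absorbs $D$ at rate $b|K+D|/|K|$.  In particular,
  every nonempty $K$ has a subset that absorbs $D$ at rate $|K+D|/|K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X=\{x_1,x_2,\dots\}$ and $F\subseteq K+X+D$.  Let $F_i$ consist of
the points of $F$ that lie in $K+x_i+D$ but in no $K+x_j+D$ with $j<i$.  The
set $N_i=(F_i-D)\cap(K+x_i)$ has at least $|F_i|/r$ points.  If $y\in N_i$,
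then $y+D$ meets $F_i$, so $y\notin K+x_j$ for $j<i$.  The $N_i$ are therefore
disjoint subsets of $(F-D)\cap(K+X)$.

(b) Let $F\subseteq K+D+D'$.  By (a), the set $F'=(F-D')\cap(K+D)$ has at
least $|F|/r'$ points, and $(F'-D)\cap K$ has at least $|F'|/r$ points.

(c) Let $F\subseteq K+D$, $N=(F-D)\cap K$ and $K'=K\setminus N$.  Since $K'+D$
is disjoint from $F$,
\[
1-\frac{|F|}{|K+D|}\ \ge\ \frac{|K'+D|}{|K+D|}\ \ge\
\Big(1-\frac{|N|}{|K|}\Big)^b\ \ge\ 1-\frac{b|N|}{|K|}.
\]
This is the required bound on $|N|$.  For the last statement, take a subset
minimizing $|K'+D|/|K'|$.
\end{proof}

Fix a nonempty set $K$ and a set $\DD=-\DD$ containing $0$.  For nonempty $Z$,
define
\begin{equation}
\label{eq:Phi}
\Phi(Z)=\min_{\emptyset\ne E\subseteq K}\frac{|Z+E|\cdot|E+\DD|}{|E|^5}.
\end{equation}
This function is positive, invariant under translation, and monotone under
inclusion.  The factor $|Z+E|$ measures $Z$ at the resolution of $E$.  The
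freedom to choose $E$ will be essential when we cut $Z$, and the other two
factors ensure that the best $E$ still expands slowly.

\begin{lemma}
\label{lem:growth}
If $K$ absorbs $\DD$ at rate $\rho$, then $\Phi(Z+\DD)\le(5\rho)^5\,\Phi(Z)$
for every $Z$.
\end{lemma}

\begin{proof}
Let $E$ attain the minimum for $Z$, and put $s=|E+\DD|/|E|$.  Passing to a
subset of $E$ does not increase $|Z+E|$.  Hence $E$ minimizes
$|E'+\DD|/|E'|^5$ among its nonempty subsets, and it absorbs $\DD$ at rate
$5s$ by Lemma~\ref{lem:absorb}(c).  By Lemma~\ref{lem:absorb}(a),
\begin{equation}
\label{eq:petridis}
|X+E+\DD|\le 5s\,|X+E|\qquad\mbox{for every }X.
\end{equation}

To bound $s$, we compare $E$ with $E^*=(E+\DD+\DD)\cap K$.  Since
$E+\DD\subseteq K+\DD$ and $K$ absorbs $\DD=-\DD$, we have
$|E^*|\ge|E+\DD|/\rho=(s/\rho)|E|$.  Applying (\ref{eq:petridis}) twice to
each side's set gives
\[
|Z+E^*|\le(5s)^2|Z+E|,\qquad |E^*+\DD|\le(5s)^2|E+\DD|.
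\]
As $E$ is a minimizer, $1\le(5s)^4(\rho/s)^5$, that is, $s\le5^4\rho^5$.
Finally, using $E$ in the definition of $\Phi(Z+\DD)$ and applying
(\ref{eq:petridis}) once more, we get $\Phi(Z+\DD)\le5s\,\Phi(Z)$.
\end{proof}

\subsection{The cuts}

Fix $Z$ and a functional $\xi$.  A threshold $t$ strictly between the minimum
and the maximum of $\xi$ on $Z$ cuts $Z$ into the nonempty parts
$Z_{>t}=\{z\in Z:\xi(z)>t\}$ and $Z_{\le t}=Z\setminus Z_{>t}$.  Call $t$
{\em good} if the two parts can be named $Z'$ and $Z''$ so that, for some
$0<p\le2/3$,
\begin{equation}
\label{eq:good}
\Phi(Z')\le p^{3/8}\,\Phi(Z),\qquad \Phi(Z'')\le(1-p^2/2)\,\Phi(Z).
\end{equation}
A good cut may be very unbalanced.  What matters is that the potential left in
$Z'$ is polynomially related to the potential lost by $Z''$.

\begin{lemma}
\label{lem:cut}
The thresholds that are not good have total length at most $11\,w_K(\xi)$.
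\end{lemma}

\begin{proof}
Let $E$ attain the minimum for $Z$, and put $Y=Z+E$ and $w=w_K(\xi)$.  For
every integer $i$, let $p_i=(2/3)^{2^i}$.  Let $y_i$ be the largest number
such that at least $p_i|Y|$ points of $Y$ have $\xi\ge y_i$.  Then fewer than
$p_i|Y|$ points of $Y$ have $\xi>y_i$.  Define $x_i$ in the same way for $E$.
Both sequences are nondecreasing, and for large $i$ they equal the maxima of
$\xi$ on $Y$ and on $E$.  All the $x_i$ lie in an interval of length $w$.

We bound the potentials of the two parts using different subsets $E'$ of $E$.
In both cases $|E'+\DD|\le|E+\DD|$.

First suppose that $t\ge y_i-x_{i-3}$, and let
$E'=\{e\in E:\xi(e)\ge x_{i-3}\}$.  Then $|E'|\ge p_i^{1/8}|E|$, and
$Z_{>t}+E'$ is a subset of $Y$ on which $\xi>y_i$.  Hence
\begin{equation}
\label{eq:yes}
\Phi(Z_{>t})\le \frac{p_i}{p_i^{5/8}}\,\Phi(Z)=p_i^{3/8}\,\Phi(Z).
\end{equation}

Next suppose that $i\ge1$ and $t<y_i-x_{i+2}$, and let
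$E'=\{e\in E:\xi(e)\le x_{i+2}\}$.  Then $|E'|>(1-p_i^4)|E|$, and
$Z_{\le t}+E'$ is a subset of $Y$ on which $\xi<y_i$.  Since $p_i\le4/9$, we
have $5p_i^4\le p_i/2$, so
\begin{equation}
\label{eq:no}
\Phi(Z_{\le t})\le\frac{1-p_i}{(1-p_i^4)^5}\,\Phi(Z)
\le\frac{1-p_i}{1-p_i/2}\,\Phi(Z)\le(1-p_i/2)\,\Phi(Z).
\end{equation}

Now consider a threshold $t\ge y_0-x_{-3}$.  For large $i$, the number
$y_i-x_{i-3}$ is the maximum of $\xi$ on $Z$, which exceeds $t$.  So there is
an $i\ge0$ with
\[
y_i-x_{i-3}\le t<y_{i+1}-x_{i-2}.
\]
If $t<y_{i+1}-x_{i+3}$, then (\ref{eq:yes}) for $i$ and (\ref{eq:no}) for
$i+1$ show that $t$ is good, with $p=p_i$.  Otherwise $t$ lies in the interval
$[y_{i+1}-x_{i+3},\,y_{i+1}-x_{i-2})$.  The total length of these intervals
telescopes:
\[
\sum_{i\ge0}(x_{i+3}-x_{i-2})\le5w.
\]

Apply the same argument to $-\xi$, and denote the corresponding quantiles by
$y'_i$ and $x'_i$.  It shows that the thresholds $t\le-y'_0+x'_{-3}$ are good,
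apart from a set of length $5w$ and the finitely many values of $\xi$ on $Z$.

It remains to measure the gap between the two ranges.  At least two thirds of
$Y$ has $\xi\ge y_0$, and at least two thirds has $\xi\le-y'_0$, so
$y_0+y'_0\le0$.  Also $x_{-3}=\xi(e)$ and $x'_{-3}=-\xi(e')$ for some
$e,e'\in E$.  The gap therefore has length at most
$(y_0-x_{-3})-(-y'_0+x'_{-3})\le\xi(e')-\xi(e)\le w$.
\end{proof}

We now combine the potentials of several sets $K$.  The algorithm will need
only one, and the lower bound will need one for each site.

\begin{theorem}
\label{thm:partition}
Let $0\in D$ and $\DD=D-D$.  Let $K_1,\dots,K_k$ be nonempty sets with
$|K_j+D|\le r|K_j|$ for all $j$.  Call a set $Z$ {\em narrow} if
\[
w_Z(\xi)\le\frac{44}{k}\sum_{j=1}^k w_{K_j}(\xi)\qquad
\mbox{for every linear functional }\xi.
\]
Then there is a positive, monotone, translation-invariant function $\Psi$ on
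the finite nonempty subsets of $\Z^d$ such that for every $Z$:
\begin{enumerate}
\item[(i)] $\Psi(Z+\DD)\le(5r^2)^{320}\,\Psi(Z)$;
\item[(ii)] $Z$ has a partition into narrow sets $Z_1,Z_2,\dots$ with
  $\sum_i\Psi(Z_i)\le\Psi(Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $K'_j\subseteq K_j$ that absorbs $D$ at rate $r$, and put
$\bar K_j=K'_j-K'_j$.  By Lemma~\ref{lem:absorb}(a), $\bar K_j$ absorbs $D$ at
rate $r$.  Being symmetric, it also absorbs $-D$ at rate $r$, and hence $\DD$
at rate $r^2$.  Its widths are at most twice those of $K_j$.  Let $\Phi_j$ be
the potential (\ref{eq:Phi}) with $K=\bar K_j$, and set
\[
\Psi(Z)=\prod_{j=1}^k\Phi_j(Z)^{64/k}.
\]
Property (i) follows from Lemma~\ref{lem:growth}.

For (ii), by induction on $|Z|$ it suffices to cut a set that is not narrow
into two nonempty parts with $\Psi(Z')+\Psi(Z'')\le\Psi(Z)$.  Let $\xi$
violate narrowness.  By Lemma~\ref{lem:cut} and Markov's inequality, the
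thresholds that fail to be good for more than half of the $\Phi_j$ have total
length at most $\frac2k\sum_j22\,w_{K_j}(\xi)<w_Z(\xi)$.  So some threshold is
good for at least $k/2$ of the $\Phi_j$.  For at least $k/4$ of them,
(\ref{eq:good}) holds with the same naming of the two parts.  Let $p$ be a
median of their parameters.  Then at least $k/8$ of these parameters are at
most $p$, and at least $k/8$ are at least $p$.  No $\Phi_j$ increases on
passing to a subset, so
\[
\frac{\Psi(Z')}{\Psi(Z)}\le\big(p^{3/8}\big)^8=p^3,\qquad
\frac{\Psi(Z'')}{\Psi(Z)}\le(1-p^2/2)^8\le\frac1{1+2p^2}\le1-p^2,
\]
where the last step uses $p^2\le1/2$.  The two ratios add up to less than 1.
\end{proof}

\section{Tracking a Linear Statistic}
\label{sec:tracking}

For an integer $m\ge1$, let $D_m$ be the set of sums of at most $m$ item
vectors, with repetitions allowed.  Thus $0\in D_m\subseteq m\Delta$.  The
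diameter of a set is the maximum of its widths over the functionals of dual
norm 1.

\subsection{The upper bound}
\label{sec:upper}

We first move a nearly optimal set in (\ref{eq:chi}) to the lattice.

\begin{lemma}
\label{lem:lattice}
For every $m\ge1$ there is a nonempty $K\subseteq\Z^d$ of diameter at most
$2m$ with $|K+D_m|\le4^\chi|K|$.
\end{lemma}

\begin{proof}
Since $\chi\ge1$, some compact $K_0\subseteq B$ of positive volume has
$\vol(K_0+\Delta)\le4^\chi\vol(K_0)$.  Let $K=(mK_0+s)\cap\Z^d$, with $s$
uniform in $[0,1)^d$.  Then $\E|K|=\vol(mK_0)>0$ and
$\E|K+D_m|\le\vol(mK_0+m\Delta)\le4^\chi\,\E|K|$.  Some $s$ therefore gives a
nonempty $K$ with the stated property.
\end{proof}

\paragraph{The algorithm.}
We describe a procedure for one site, with a parameter $m$.  Apply
Theorem~\ref{thm:partition} to $D=D_m$ and the single set $K$ of
Lemma~\ref{lem:lattice}.  Narrow sets then have diameter at most $88m$, and
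the factor in (i) is $R=(5\cdot16^\chi)^{320}=2^{O(\chi)}$.

The site divides its stream into {\em batches} of $m$ items.  Let $z$ be the
sum of the vectors in the completed batches.  The site and the coordinator
share a narrow set $Z$ that contains $z$; initially $Z=\{0\}$.  Whenever a
batch is completed, they do the following.
\begin{enumerate}
\item {\em Site:} It computes, by a fixed rule, a partition $Z_1,Z_2,\dots$ of
  $Z+D_m$ as in Theorem~\ref{thm:partition}(ii), and a prefix code in which
  $Z_i$ has a codeword of length
  \[
  \Big\lceil\log\frac{\Psi(Z+D_m)}{\Psi(Z_i)}\Big\rceil+1.
  \]
  Such a code exists by Kraft's inequality.  The site sends the codeword of
  the part that contains the new value of $z$, and replaces $Z$ by that part.
\item {\em Coordinator:} It computes the same partition and code, decodes the
  message, and replaces $Z$ by the same part.
\end{enumerate}
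The coordinator's estimate is the lexicographically first point of $Z$.

\paragraph{Correctness.}
A batch adds a vector of $D_m$ to $z$, so the invariant $z\in Z$ is preserved.
The estimate is within $88m$ of $z$, and the unfinished batch has fewer than
$m$ items.  The error is therefore at most $89m$ at all times.

\paragraph{Analysis of communication complexity.}
Let $Z^{(t)}$ be the shared set after $t$ batches.  Since
$D_m\subseteq D_m-D_m$, the $t$-th message has length at most
\[
\log R+2+\log\Psi(Z^{(t-1)})-\log\Psi(Z^{(t)}).
\]
Every nonempty set contains a translate of $\{0\}$, so
$\Psi(Z^{(t)})\ge\Psi(Z^{(0)})$.  Summing, the first $T$ batches cost at most
$T(\log R+2)=O(\chi T)$ bits.

For additive error $\delta\ge89k$, every site runs this procedure with
$m=\lfloor\delta/(89k)\rfloor$, and the coordinator adds the $k$ estimates.
There are at most $n/m$ batches in total.

\paragraph{Relative error.}
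Let $T=\lceil178/\eps\rceil$.  Each site replaces every arriving item by $T$
copies and divides its own stream into {\em rounds}.  Round $0$ consists of
the copies of its first item and has batch size $m_0=1$.  For $i\ge1$, round
$i$ consists of the copies of its next $2^{i-1}$ items and has batch size
$m_i=2^{i-1}$.  Every round has $T$ batches and starts the procedure afresh.
The coordinator adds the estimates of all rounds of all sites and divides by
$T$.

Suppose that site $S_j$ has received $n_j\ge1$ items, the last of them in
round $i$.  Then $n_j\ge m_i$, and the error due to $S_j$ is at most
$89(m_0+\dots+m_i)/T\le178m_i/T\le\eps n_j$.  The total error is thus at most
$\eps|A|$.  Each site goes through $O(\log n)$ rounds, and each round costs
$O(\chi T)$ bits.

\begin{theorem}
\label{thm:upper}
Every linear statistic can be tracked by a deterministic one-way algorithm
with relative error $0<\eps<1$ at cost $O(\chi\cdot k/\eps\cdot\log n)$, using
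$O(k/\eps\cdot\log n)$ messages.  It can be tracked with additive error
$\delta\ge89k$ at cost $O(\chi\cdot kn/\delta)$.
\end{theorem}

\subsection{The lower bound}
\label{sec:lower}

The adversary of Yi and Zhang~\cite{YZ} uses the fact that the triggering
thresholds of the sites share one error budget, so one of them is small.  In
higher dimension a site has an uncertainty set in place of a threshold.  No
single set need have small diameter, because different sites may be uncertain
in different directions.  We show that one of the sets nevertheless expands as
if it had.

\begin{lemma}
\label{lem:site}
Let $\delta\ge kd^2$ and $m=\lceil89\delta/k\rceil$.  Suppose that
$Z_1,\dots,Z_k\subseteq\Z^d$ are nonempty and that $Z_1+\dots+Z_k$ lies in a
translate of $\delta B$.  Then $r=\max_j|Z_j+D_m|/|Z_j|$ satisfies
$\log r\ge\max\{2,\ \chi/1100\}$.
\end{lemma}

\begin{proof}
For every $\xi$ of dual norm 1 we have $\sum_jw_{Z_j}(\xi)\le2\delta$.  Take
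$v_a$ of norm 1 and such a $\xi$ with $\xi(v_a)=1$.  Some $Z_j$ has
$w_{Z_j}(\xi)\le2\delta/k<\lfloor m/3\rfloor$.  The translates of $Z_j$ by
$i\lfloor m/3\rfloor v_a$, for $i=0,1,2,3$, are disjoint subsets of $Z_j+D_m$.
Hence $r\ge4$.

Now apply Theorem~\ref{thm:partition} with $D=D_m$ and $K_j=Z_j$, and put
$R=(5r^2)^{320}$.  Narrow sets have diameter at most $88\delta/k$, so there
are finitely many of them up to translation.  Let $Z^*$ maximize
$|Z|/\Psi(Z)$ among narrow sets, and let $\lambda$ be the maximum.  By (ii),
$|Z|\le\lambda\Psi(Z)$ for {\em every} $Z$.  By (i),
\[
|Z^*+\DD|\le\lambda\Psi(Z^*+\DD)\le\lambda R\,\Psi(Z^*)=R|Z^*|.
\]
Let $X\subseteq Z^*$ absorb $\DD$ at rate $R$, and translate it so that
$0\in X$.  We turn $X$ into a competitor in (\ref{eq:chi}) using three facts.
\begin{enumerate}
\item For compact $P\subseteq\R^d$, we have $\vol(X+P+\DD)\le R\vol(X+P)$.  To
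  see this, apply Lemma~\ref{lem:absorb}(a) to $X+((P-s)\cap\Z^d)$ and
  integrate over $s\in[0,1)^d$.
\item $m\Delta\subseteq\DD+dB$.  By Carath\'eodory's theorem, a point of
  $m\Delta$ is a nonnegative combination of at most $d$ vectors $\pm v_a$,
  with total weight at most $m$.  Rounding the weights down gives a point of
  $\DD$ at distance at most $d$.
\item For $\theta\ge1$ and $\sigma>0$, we have
  $\vol(X+\theta\sigma B)\le\theta^d\vol(X+\sigma B)$ (cf.~\cite{Kne}).
  Assign every point of $\R^d$ to a nearest point of $X$, breaking ties by a
  fixed order on $X$.  By the triangle inequality, the cell of $x\in X$ is
  star-shaped about $x$.  Contracting by $1/\theta$ about $x$ thus maps the
  part of the cell in $X+\theta\sigma B$ into its part in $X+\sigma B$.
\end{enumerate}
Let $K=X+d^2B$.  Then $K\subseteq(88\delta/k+d^2)B\subseteq mB$, and
\[
\vol(K+m\Delta)\le\vol\big(X+(d^2+d)B+\DD\big)
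\le R\,(1+1/d)^d\vol(K)\le eR\vol(K).
\]
Using $K/m$ in (\ref{eq:chi}) gives $\chi\le\log(eR)\le745+640\log r$.  This
is at most $1100\log r$ because $\log r\ge2$.
\end{proof}

Fix any deterministic algorithm.  The adversary works in {\em phases}.  In a
phase it chooses one site and gives it a batch of at most $m$ items, possibly
empty.  It does not commit to the contents of the batches.  For each site
$S_j$ it keeps a nonempty set $H_j$ of {\em histories}, where a history lists
one batch for every phase in which $S_j$ was chosen.  It maintains the
following invariant.
\begin{enumerate}
\item[] The histories in $H_j$ have distinct sums, which form a set
  $Z_j\subseteq\Z^d$.  All inputs in $H_1\times\dots\times H_k$ produce the
  same communication in every phase.
\end{enumerate}
Initially each $H_j$ contains only the empty history.  Let $b$ be the number
of bits sent so far, and put $\Gamma=5b+\sum_j\log|Z_j|$.  Initially
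$\Gamma=0$.

\begin{lemma}
\label{lem:phase}
Suppose that the algorithm has error at most $\delta$ on all inputs in
$H_1\times\dots\times H_k$, where $\delta\ge kd^2$.  Then one phase with
$m=\lceil89\delta/k\rceil$ can preserve the invariant and increase $\Gamma$ by
at least $\chi/2200$.
\end{lemma}

\begin{proof}
The coordinator has the same estimate on all these inputs, so
$Z_1+\dots+Z_k$ lies in a translate of $\delta B$.  Choose a site $S_j$ that
attains the ratio $r$ of Lemma~\ref{lem:site}.  For each point of $Z_j+D_m$,
fix one extension of a history in $H_j$ by a batch that has this point as its
sum.  Together with the histories of the other sites, this gives
$r\prod_i|Z_i|$ inputs.

Classify these inputs by their {\em transcript} $\tau$ in the new phase, that
is, by the sequence of conversations seen by $C$.  Whether a site behaves as
$\tau$ prescribes, when it is sent the messages in $\tau$, depends only on its
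own history.  If every site does, then by induction on the messages the
transcript is $\tau$.  So the inputs with a given transcript form a product
set.

Next we count the transcripts with $\ell$ bits.  The actions of $C$ are
determined by what it has seen.  A transcript is therefore determined by
listing, in order, the opening messages of $S_j$ and the possibly empty
replies to $C$, each followed by a separator.  There is at most one separator
per message, so this is a string of length at most $2\ell$ over three symbols.
Writing $\ell(\tau)$ for the number of bits in $\tau$, we obtain
\[
\sum_\tau32^{-\ell(\tau)}\le1+\frac32\sum_{\ell\ge1}\Big(\frac9{32}\Big)^\ell<2.
\]
Some transcript $\tau$ is thus produced by at least a fraction
$\frac12\cdot32^{-\ell(\tau)}$ of the inputs.  Take the factors of its product
set as the new sets $H_i$.  The invariant holds, and $\Gamma$ increases by at
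least $\log r-1\ge\frac12\log r\ge\chi/2200$.
\end{proof}

Let $M$ bound the absolute values of the coordinates of the $v_a$.  As long as
all inputs have at most $n$ items, $|Z_j|\le(2Mn+1)^d$.  After $L$ phases we
therefore have an input on which the algorithm has sent
\begin{equation}
\label{eq:total}
b\ \ge\ \frac{\chi L}{11000}-\frac{kd}{5}\log(2Mn+1)
\end{equation}
bits.  With additive error $\delta\ge kd^2$ we have $m\le90\delta/k$, so we
can run $L=\lfloor kn/(90\delta)\rfloor$ phases.

With relative error, the adversary keeps an upper bound $N$ on the number of
items, starting from $N_0=kd^2/\eps$.  It applies Lemma~\ref{lem:phase} with
$\delta=\eps N$ and then adds $m$ to $N$.  Each phase multiplies $N$ by at
most $1+90\eps/k$, so at least $\frac{k}{90\eps}\ln(n/N_0)-1$ phases can be
run with $N\le n$.  If $n\ge(2Mkd/\eps)^4$, then $N_0\le\sqrt n$ and
$2Mn+1\le n^2$.  For small $\eps$, the first term of (\ref{eq:total}) is then
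$\Omega(\chi\cdot k/\eps\cdot\log n)$, and the second is $O(kd\log n)$.  The
first term dominates when $\eps$ is at most a small constant times $\chi/d$.

\begin{theorem}
\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for every
linear statistic.  If $\eps\le c\chi/d$ and $n\ge(2Mkd/\eps)^4$, every
deterministic algorithm with relative error $\eps$ has cost
$\Omega(\chi\cdot k/\eps\cdot\log n)$.  If $\delta\ge kd^2$, every
deterministic algorithm with additive error $\delta$ has cost
$\Omega(\chi\cdot kn/\delta)$ for all sufficiently large $n$.
\end{theorem}

\paragraph{Remark.}
For larger $\eps$, Theorem~\ref{thm:lower} can still be applied to any
restriction of the problem to fewer items and queries that satisfies its
hypothesis.  Since $\chi\ge1$, every restriction of dimension at most
$c/\eps$ does.

\section{Tracking Particular Statistics}
\label{sec:apps}

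Theorems~\ref{thm:upper} and~\ref{thm:lower} reduce the analysis of a tracking
problem to the estimation of $\chi$, which involves neither sites nor time.
Three simple bounds are often enough.

\begin{lemma}
\label{lem:tools}
\begin{enumerate}
\item[(a)] If a linear map $\Lambda$ satisfies $\Lambda B\subseteq\Delta$,
  then $\chi\ge\frac12\tr\Lambda$.
\item[(b)] If $N$ item vectors are at pairwise distance at least $\sigma$,
  where $0<\sigma\le2$, then $\chi\ge\frac\sigma8\log N$.
\item[(c)] Let $g$ be the standard Gaussian vector of any inner product on
  $\R^d$.  Then $\chi\le1+3\,\E\|g\|\cdot\E\max_a|\langle g,v_a\rangle|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\Delta\subseteq B$, the map $\Lambda$ has operator norm at most 1.
For $x\in B$ we have $e^{\Lambda/2}x-x=\Lambda\int_0^{1/2}e^{t\Lambda}x\,dt$,
and the integral has norm at most $\sqrt e-1<1$.  So
$e^{\Lambda/2}K\subseteq K+\Delta$ for every $K\subseteq B$, and
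$\det e^{\Lambda/2}=e^{\tr\Lambda/2}$.

(b) By Lemmas~\ref{lem:lattice} and~\ref{lem:absorb}(c), some set $K$ of
diameter at most 2 absorbs $D_1$ at rate $4^\chi$.  Let
$s=\lfloor2/\sigma\rfloor+1\le4/\sigma$.  By Lemma~\ref{lem:absorb}(b),
$|K+D_s|\le4^{s\chi}|K|$.  On the other hand, $K+D_s$ contains $N$ disjoint
translates $K+sv_a$.

(c) Rescaling the inner product does not change the product of the two
expectations, so assume $\E\|g\|=1/2$.  Let
$\beta=\E\max_a|\langle g,v_a\rangle|$, and let $f$ be the density of $g$
multiplied by the indicator of $B$.  By Markov's inequality, $\int f\ge1/2$.
Vitale's inequality~\cite{Vit} states that
$\E\exp\sup_t(X_t-\frac12\E X_t^2)\le\exp\E\sup_tX_t$ for every bounded
centered Gaussian process $(X_t)$.  It gives
\[
\int\max_{v\in\Delta}f(y-v)\,dy\ \le\
\E\exp\max_{v\in\Delta}\big(\langle g,v\rangle-\tfrac12\langle v,v\rangle\big)
\ \le\ e^\beta .
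\]
Put $K_s=\{f\ge s\}\subseteq B$.  The left side equals
$\int_0^\infty\vol(K_s+\Delta)\,ds$, while
$\int f=\int_0^\infty\vol(K_s)\,ds$.  So some $K_s$ of positive volume has
ratio at most $2e^\beta$, and $\chi\le1+\frac32\beta$.
\end{proof}

\paragraph{Range counts.}
Let $Q\ne0$ be the $d\times u$ incidence matrix of a set system.  The vectors
$v_a$ are its columns, and the norm is the maximum norm.  The factorization
norm $\gamma_2(Q)$ is the minimum, over factorizations $Q=FG$, of the largest
Euclidean length of a row of $F$ times that of a column of $G$.  It can be
computed by semidefinite programming, and it is within a factor $O(\log2d)$ of
the hereditary discrepancy of the set system~\cite{MNT}.

\begin{corollary}
\label{cor:gamma}
For every set system,
$\frac12\gamma_2(Q)\le\chi\le O\big(\gamma_2(Q)\sqrt{\log2d\cdot\log2u}\big)$.
\end{corollary}

\begin{proof}
Every rank-one sign matrix has $\gamma_2$ norm 1, so $\gamma_2$ is at most the
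norm whose unit ball is the convex hull of these matrices.  By duality there
is a matrix $W$ with $\tr(QW)\ge\gamma_2(Q)$ and $\|Wx\|_1\le\|x\|_\infty$ for
all $x$.  Now apply Lemma~\ref{lem:tools}(a) with $\Lambda=QW$.

For the upper bound, take an optimal factorization in which the rows of $F$
have length at most 1.  Use Lemma~\ref{lem:tools}(c) with the inner product
$x^{\mathsf T}(FF^{\mathsf T}+I)^{-1}y$.  Each coordinate of $g$ has variance
at most 2, and each $\langle g,v_a\rangle$ has variance at most
$\gamma_2(Q)^2$.  The usual bound on a maximum of Gaussians finishes the
proof.
\end{proof}

For example, anchored boxes in a cubical grid of $u$ points and fixed
dimension $\ell$ have $\gamma_2=\Theta(\log^\ell u)$~\cite{MNT}.  Their
expansion lies between $\Omega(\log^\ell u)$ and $O(\log^{\ell+1}u)$.

\paragraph{Heavy hitters and quantiles.}
For frequencies, $Q$ is the identity.  Corollary~\ref{cor:gamma} and
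Lemma~\ref{lem:tools}(b) give $\chi=\Theta(\log u)$.

For ranks, the case $\ell=1$ above gives $\chi=O(\log^2u)$, and this is tight.
Wei and Yi~\cite{WY} proved that a data structure that counts $u$ points of a
$u\times u$ grid in all rectangles, with error $\eta u$, needs
$\Omega(\eta^{-1}\log^2\frac1\eta)$ bits when $\eta=\Omega(\log u/u)$ is large
enough.  Given such points, sort them by first coordinate and feed their
second coordinates to the procedure of Section~\ref{sec:upper}, with
$m=\lceil\sqrt u\,\rceil$.  Store the messages and the first coordinate of the
last point of each batch.  This takes $O(\sqrt u\,(\chi+\log u))$ bits.  It
counts every quadrant, and hence every rectangle, with error $O(\sqrt u)$.
Therefore $\chi=\Omega(\log^2u)$.

Restricting the universe to at most $c/\eps$ items for the lower bounds, we
get the following.

\begin{corollary}
Let $\eps$ be below a suitable absolute constant, let
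$2\le u\le\eps^{-O(1)}$, and let $n$ be sufficiently large.  The deterministic
cost of tracking all frequencies with relative error $\eps$ is
$\Theta(k/\eps\cdot\log u\cdot\log n)$ bits.  For all ranks it is
$\Theta(k/\eps\cdot\log^2u\cdot\log n)$ bits.
\end{corollary}

\paragraph{Covariance matrices.}
Let the items be the vectors $a\in\Z^s$ of Euclidean length at most $\rho$,
where $\rho\ge\sqrt s$ is an integer.  Let $v_a=aa^{\mathsf T}$, and let the
norm be the spectral norm divided by $\rho^2$.  Here $d=s(s+1)/2$.  For the
Frobenius inner product, a standard Gaussian symmetric matrix has expected
spectral norm $O(\sqrt s)$, so Lemma~\ref{lem:tools}(c) gives $\chi=O(s)$.
Conversely, there are $2^{\Omega(s)}$ sign vectors whose pairwise inner
products are at most $s/2$ in absolute value.  Multiplied by
$\lfloor\rho/\sqrt s\rfloor$, they give item vectors at pairwise distance at
least $3/16$.  So $\chi=\Omega(s)$ by Lemma~\ref{lem:tools}(b).

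\begin{corollary}
The matrix $\sum_{a\in A}aa^{\mathsf T}$ can be tracked with spectral error
$\eps\rho^2|A|$ using $O(sk/\eps\cdot\log n)$ bits.  This is optimal for
deterministic algorithms when $\eps s$ is below a suitable absolute constant
and $n$ is sufficiently large.
\end{corollary}

The protocol of~\cite{GPL} sends this many real numbers.  Thus a constant
number of bits for each of them is enough.

\paragraph{Remark.}
The condition on $\eps$ in Theorem~\ref{thm:lower} is needed.  Consider the
frequency vector in the Euclidean norm.  Lemma~\ref{lem:tools}(a) with
$\Lambda=I/\sqrt u$ gives $\chi\ge\sqrt u/2$, so the theorem applies for
$\eps\le c/(2\sqrt u)$.  On the other hand, we may track the frequencies in
the maximum norm with relative error $\eps^2/2$.  The estimate of our
algorithm has $\ell_1$ norm at most $|A|$, so its Euclidean error is then at
most $\eps|A|$.  The cost is $O(k/\eps^2\cdot\log u\cdot\log n)$, which is
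$o(\chi\cdot k/\eps\cdot\log n)$ once $\eps=\omega(\log u/\sqrt u)$.

\section{Open Problems}

When $\eps$ is much larger than $\chi/d$, a doubling of the stream is too
short for the uncertainty to reach a steady state, and we do not know a
quantity that gives the cost of every linear statistic.  Our partitions are
found by exhaustive search, and it would be useful to compute suitable ones in
polynomial time for natural norms.  For randomized algorithms, the results
of~\cite{HYZ} suggest a general formula with $\sqrt k$ in place of $k$, but
our adversary follows the transcript and so does not apply to them.  Finally,
we do not know whether a site that sees its whole future input can ever save
more than a constant factor on long streams.

\end{document}
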